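\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Dissections of Lecture Hall Polytopes]{Unimodular Dissections and Triangulations of Lecture Hall Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every $s$-lecture hall order polytope can be dissected into unimodular simplices.
This strengthens the integer decomposition property, proved for these polytopes by Br\"and\'en and Solus, and it implies the integer Carath\'eodory property.
The proof is a Euclidean algorithm on $s$, carried out by hyperplane cuts.
When $s$ changes by at most one along the cover relations of the poset, the cuts yield a regular, flag and unimodular triangulation.
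This settles a conjecture of Br\"and\'en and Leander.
In dimension three we obtain a flag and unimodular triangulation for every $s$, which proves the triangulation conjecture of Hibi, Olsen and Tsuchiya in that dimension.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec: introduction}
Fix a sequence $s=(s_1,\ldots,s_n)$ of positive integers.
Savage and Schuster \cite{SS12} attached to it the \emph{$s$-lecture hall simplex}
\[
P_n^s:=\left\{x\in\R^n : 0\leq\frac{x_1}{s_1}\leq\cdots\leq\frac{x_n}{s_n}\leq 1\right\}.
\]
For $s=(1,2,\ldots,n)$, the lattice points in its dilates are the lecture hall partitions of Bousquet-M\'elou and Eriksson \cite{BME97}.
Br\"and\'en and Leander \cite{BL16} replaced the chain of inequalities by an arbitrary poset $\PP$ on $[n]:=\{1,\ldots,n\}$.
This gives the \emph{$s$-lecture hall order polytope}
\[
O(\PP,s):=\left\{x\in\R^n : 0\leq x_i\leq s_i \mbox{ for all $i$, and } \frac{x_i}{s_i}\leq\frac{x_j}{s_j}\mbox{ whenever $i\preceq j$}\right\}.
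\]

An $n$-dimensional lattice polytope $O\subset\R^n$ has the \emph{integer decomposition property} (IDP) if, for each $k\geq1$, every lattice point of $kO$ is a sum of $k$ lattice points of $O$.
It has the \emph{integer Carath\'eodory property} (ICP) if at most $n+1$ different summands are ever needed.
Both properties follow if $O$ is covered by \emph{unimodular} simplices, that is, lattice simplices of normalized volume one.
A cover by $n$-dimensional polytopes with disjoint interiors is a \emph{dissection}, and a dissection into simplices that meet in common faces is a \emph{triangulation}.
So we have the implications
\[
\begin{array}{c}\mbox{unimodular}\\ \mbox{triangulation}\end{array}
\Rightarrow
\begin{array}{c}\mbox{unimodular}\\ \mbox{dissection}\end{array}
\Rightarrow
\begin{array}{c}\mbox{unimodular}\\ \mbox{cover}\end{array}
\Rightarrow \mbox{ ICP } \Rightarrow \mbox{ IDP}.
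\]
In general, IDP implies neither a unimodular cover \cite{BG99} nor ICP \cite{BGHMW99}.

Hibi, Olsen and Tsuchiya conjectured that every $P_n^s$ has a unimodular triangulation \cite[Conjecture 5.2]{HOT16}, and they proved it when each entry of $s$ divides the next.
Br\"and\'en and Solus \cite{BS20} showed that every $O(\PP,s)$ is IDP.
They also found a regular, flag and unimodular triangulation of $P_n^s$ when $0\leq s_{i+1}-s_i\leq1$ for all $i$.
Caicedo, Juhnke and Poullot \cite{CJP25} found such triangulations for sequences that grow outward from one entry by steps $a\mapsto ka+\varepsilon$, with $k\geq1$ and $\varepsilon\in\{0,1\}$, and for sequences assembled from these by dilating and by concatenating with a $1$ in between.
They conjectured that such triangulations exist for all $s$.
Recently, Chiriv\`i, Costa Cesari, Fang and Littelmann \cite{CCFL26} gave a quadratic Gr\"obner basis for the toric ideal of every $P_n^s$.
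Its initial ideal is not square-free in general, so it does not provide a unimodular triangulation.
To our knowledge, IDP is the only one of the five properties above that was known for arbitrary $s$.

In this note, we prove that every $O(\PP,s)$ has a unimodular dissection (Theorem~\ref{thm: dissection}).
We then give two situations in which the pieces can be made to meet in common faces.
If $|s_i-s_j|\leq1$ for all cover relations of $\PP$, then $O(\PP,s)$ has a regular, flag and unimodular triangulation (Theorem~\ref{thm: tame}).
This extends the triangulation result of \cite{BS20} to sequences that both rise and fall, and from chains to all posets.
It also proves \cite[Conjecture 5.4]{BL16} on ranked posets.
If $n=3$, then $O(\PP,s)$ has a flag and unimodular triangulation for every $s$ (Theorem~\ref{thm: three}).
We do not settle the conjecture of Hibi, Olsen and Tsuchiya for $n\geq4$.

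The constructions in \cite{CJP25,HPPS21,HOT16} work at an end of the sequence $s$, using prisms and pyramids.
Our main tool, Lemma~\ref{lem: fold}, applies to a peak in the middle of the sequence.
It cuts the polytope into smaller lecture hall polytopes, some of which appear with a coordinate reversed.

\section{Unimodular Dissections of $s$-Lecture Hall Order Polytopes}
\label{sec: dissections}

\subsection{Charts}
\label{subsec: charts}
We call a dissection \emph{split} if it is obtained by repeatedly cutting one piece in two with a hyperplane.
The pieces that we meet will be lecture hall order polytopes in new coordinates, and we begin with some language for this.

For a poset $\QQ$ on $[n]$, let $\widehat\QQ$ be the poset obtained by adjoining a least element $\hat0$ and a greatest element $\hat1$.
Let $r=(r_1,\ldots,r_n)$ be a sequence of positive integers.
A \emph{chart of type $(\QQ,r)$} on a polytope $C\subset\R^n$ is an affine map $y=(y_1,\ldots,y_n):\R^n\to\R^n$ such that
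\[
x\longmapsto (r_1y_1(x),\ldots,r_ny_n(x))
\]
maps $\Z^n$ bijectively onto $\Z^n$ and maps $C$ onto $O(\QQ,r)$.
We call $y_i$ the \emph{level} and $r_i$ the \emph{weight} of $i$, and we put
\[
y_{\hat0}:=0,\qquad y_{\hat1}:=1,\qquad r_{\hat0}=r_{\hat1}:=1.
\]
Then $C$ is a lattice polytope, defined by the inequalities $y_i\leq y_j$ for the cover relations $i\prec j$ of $\widehat\QQ$.
For example, $y_i=x_i/s_i$ is a chart of type $(\PP,s)$ on $O(\PP,s)$.
If $\QQ$ is a chain and all weights are $1$, then $C$ is a unimodular simplex.

Given $Z\subset[n]$, we \emph{sort $Z$} by cutting $C$ with the hyperplanes $y_i=y_j$ for $i,j\in Z$.
On each piece $y$ is again a chart, with the same weights.
The new poset is generated by $\QQ$ and a total order on $Z$, so each of its cover relations is a cover relation of $\QQ$ or joins two elements of $Z$.
For $Z=[n]$ this is Stanley's triangulation of the order polytope \cite{St86}, rescaled as in \cite{BL16}.

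\subsection{Folding a run}
\label{subsec: folding}
A \emph{run of weight $N$ from $p$ to $q$} is a nonempty set $J=\{j_1,\ldots,j_m\}\subset[n]$ of elements of weight $N$ such that the cover relations of $\widehat\QQ$ involving $J$ are exactly
\[
p\prec j_1\prec\cdots\prec j_m\prec q.
\]
For such a run and $0\leq u\leq N$ we write
\[
h_u:=(N-u)y_p+uy_q.
\]
Note that $h_u-h_{u'}=(u-u')(y_q-y_p)$, and that $h_0\leq Ny_j\leq h_N$ on $C$ for all $j\in J$.

\begin{lem}
\label{lem: fold}
Let $C$ have a chart of type $(\QQ,r)$, and let $J$ be a run of weight $N$ from $p$ to $q$.
Let $0<t\leq t'<N$ be integers such that $r_p$ divides $N-t$ and $r_q$ divides $t'$.
Then the hyperplanes $Ny_j=h_t$ and $Ny_j=h_{t'}$, for $j\in J$, cut $C$ into pieces, each of which has a chart with the following properties:
\begin{enumerate}
\item the levels and weights outside $J$ are unchanged,
\item the weights in $J$ belong to $\{t,\,t'-t,\,N-t'\}$, and
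\item the poset arises from $\QQ$ by replacing the chain $J$ with at most three mutually incomparable chains between $p$ and $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the intervals $[0,t]$, $[t,t']$ and $[t',N]$, omitting the second one if $t=t'$.
A piece is specified by assigning one of these intervals $[u,u']$ to each $j\in J$, in a weakly increasing way along $J$, and imposing
\begin{equation}
\label{eqn: piece}
h_u\leq Ny_j\leq h_{u'}.
\end{equation}
Name the endpoints of the three intervals by
\[
(\alpha,\beta)=(t,0),\qquad (\alpha,\beta)=(t,t'),\qquad (\alpha,\beta)=(N,t'),
\]
respectively.
In each case $r_p$ divides $N-\alpha$ and $r_q$ divides $\beta$.
Give $j\in J$ the new weight $|\alpha-\beta|$ and the new level
\begin{equation}
\label{eqn: level}
y_j':=y_p+\frac{Ny_j-h_\beta}{\alpha-\beta}=y_q-\frac{h_\alpha-Ny_j}{\alpha-\beta},
\end{equation}
where $\alpha$ and $\beta$ belong to the interval of $j$.
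Then
\[
(\alpha-\beta)y_j'=Ny_j-\frac{N-\alpha}{r_p}\,(r_py_p)-\frac{\beta}{r_q}\,(r_qy_q).
\]
The two fractions are integers, and $p,q\notin J$.
Hence replacing $Ny_j$ with $|\alpha-\beta|y_j'$ for all $j\in J$ is a change of coordinates that preserves $\Z^n$.

It remains to describe the piece in the new coordinates.
By \eqref{eqn: level}, the inequalities \eqref{eqn: piece} are equivalent to $y_p\leq y_j'\leq y_q$, whatever the sign of $\alpha-\beta$.
They imply $y_p\leq y_j\leq y_q$, and they imply $y_i\leq y_j$ if the interval of $i$ precedes that of $j$.
If $i\prec j$ have the same interval, then $y_i\leq y_j$ becomes $y_i'\leq y_j'$ when $\alpha>\beta$ and $y_i'\geq y_j'$ when $\alpha<\beta$.
No other defining inequality of $C$ involves $J$.
Thus the elements assigned to each interval form a chain between $p$ and $q$, in reversed order for the middle interval.
\end{proof}

We refer to this operation as \emph{folding} the run $J$.
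For example, folding the middle entry of $(2,5,2)$ with $t=1$ and $t'=4$ cuts $P_3^{(2,5,2)}$ into copies of $P_3^{(2,1,2)}$, $P_3^{(2,3,2)}$ and $P_3^{(2,1,2)}$.
The new coordinate on the middle piece is $2x_1+2x_3-x_2$.

The next lemma says that a run can always be folded if it is heavier than both of its neighbors.

\begin{lem}
\label{lem: marks}
If $1\leq a,c<N$, then there are integers $0<t\leq t'<N$ such that $a$ divides $N-t$ and $c$ divides $t'$.
\end{lem}

\begin{proof}
Let $t$ be the least positive integer congruent to $N$ modulo $a$.
Then $t\leq a<N$, so $N-t$ is a positive multiple of $a$.
Hence $N-t\geq a\geq t$, and $t\leq N/2$.
Let $t'$ be the largest multiple of $c$ that is smaller than $N$.
Then $t'\geq c\geq N-t'$, and $t'\geq N/2$.
\end{proof}

\begin{thm}
\label{thm: dissection}
For every poset $\PP$ on $[n]$ and every sequence $s$ of $n$ positive integers, $O(\PP,s)$ has a split dissection into unimodular simplices.
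\end{thm}

\begin{proof}
We prove this for every polytope $C$ with a chart, by induction on the sum of the weights.
After sorting $[n]$ we may assume that the poset is a chain.
Let $N$ be the largest weight.
If $N=1$, then $C$ is a unimodular simplex.
Otherwise, let $J$ be a maximal set of consecutive elements of weight $N$.
It is a run from some $p$ to some $q$ with $r_p,r_q<N$.
By Lemma~\ref{lem: marks} we can fold it.
On every piece the weights in $J$ are smaller than $N$ and the other weights are unchanged, so the induction hypothesis applies.
\end{proof}

The decomposition of a lattice point of $kO(\PP,s)$ given in \cite{BS20} can have as many as $2n+1$ different summands.
Theorem~\ref{thm: dissection} gives a normal form in which the different summands are affinely independent.
The argument is the usual half-open decomposition; see \cite{KV08}.

\begin{cor}
\label{cor: normal form}
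Let $\Delta_1,\ldots,\Delta_m$ be a unimodular dissection of $O=O(\PP,s)$, and let $V_\ell$ be the vertex set of $\Delta_\ell$.
There are subsets $D_\ell\subset V_\ell$ such that, for every $k\geq1$ and every $\lambda\in kO\cap\Z^n$, there is exactly one choice of $\ell$ and of integers $c_v\geq0$ with
\[
\lambda=\sum_{v\in V_\ell}c_vv,\qquad \sum_{v\in V_\ell}c_v=k,\qquad c_v\geq1\mbox{ for all }v\in D_\ell.
\]
In particular, every $s$-lecture hall order polytope has the integer Carath\'eodory property.
\end{cor}

\begin{proof}
Choose $w\in O$ outside all facet hyperplanes of the simplices.
Let $D_\ell$ consist of the vertices of $\Delta_\ell$ at which the barycentric coordinate of $w$ is negative.
Put $x=\lambda/k$.
For all small $\varepsilon>0$, the points $(1-\varepsilon)x+\varepsilon w$ lie in $O$ and on a fixed open side of each facet hyperplane.
They therefore lie in exactly one $\Delta_\ell$.
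This is the simplex for which the barycentric coordinates of $x$ are nonnegative and are positive on $D_\ell$.
Since $\Delta_\ell$ is unimodular, multiplying these coordinates by $k$ gives integers $c_v$.
\end{proof}

\section{Flag and Unimodular Triangulations of Some $s$-Lecture Hall Order Polytopes}
\label{sec: triangulations}
A dissection of a polytope $O$ is a \emph{regular subdivision} if its pieces, which we call \emph{cells}, are the domains of linearity of a convex piecewise linear function on $O$.
The cells of a regular subdivision meet in common faces.
A triangulation is \emph{flag} if every set of vertices that are pairwise joined by edges spans a face.
If a lattice polytope has a regular, flag and unimodular triangulation, then its toric ideal has a quadratic Gr\"obner basis with a square-free initial ideal \cite[Theorem 8.3 and Corollary 8.9]{S96}.

We need two elementary facts.
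The first is a variant of the argument used for hyperplane arrangements in \cite{HPPS21}, and the second is standard.

\begin{lem}
\label{lem: flag}
A split dissection $\T$ that is a triangulation is flag.
\end{lem}

\begin{proof}
Let $K$ be a set of vertices of $\T$ that are pairwise joined by edges.
Suppose that $K$ lies in a piece $C$ which is cut by the hyperplane $H$ into $C^+$ and $C^-$.
If $u,v\in K$ were strictly on opposite sides of $H$, then an interior point of the edge $uv$ would lie in $C^+$.
Since $C^+$ is a union of simplices of $\T$, one of these would contain the whole edge, which is impossible.
So $K$ lies in $C^+$ or in $C^-$.
By induction, $K$ lies in a simplex of $\T$.
\end{proof}

\begin{lem}
\label{lem: regular}
Let $\Sc$ be a regular subdivision of $O$.
Let $\psi:O\to\R$ be continuous, and suppose that it is convex and piecewise linear on each cell of $\Sc$.
Then cutting each cell into the domains of linearity of $\psi$ gives a regular subdivision.
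\end{lem}

\begin{proof}
Let $f$ be a convex function that defines $\Sc$.
For small $\varepsilon>0$, the function $f+\varepsilon\psi$ is strictly convex across the walls between cells of $\Sc$, because $f$ is.
It is strictly convex across the new walls because $\psi$ is.
Hence it is convex and has the required domains of linearity.
\end{proof}

\subsection{Weights that change by at most one}
\label{subsec: tame}
In Theorem~\ref{thm: dissection} the numbers $t$ and $t'$ vary from piece to piece.
If the neighbors of a run of weight $N$ have weight $1$ or $N-1$, then we may always take $t=1$ and $t'=N-1$.
We show that this makes the folds fit together.

Call a type $(\QQ,r)$ \emph{tame} if $|r_i-r_j|\leq1$ or $\min(r_i,r_j)=1$ for every cover relation $i\prec j$ of $\QQ$.
Fix a tame $(\PP,s)$ and put $O=O(\PP,s)$.
For $N\geq2$, an \emph{atlas of height $N$} consists of a split regular subdivision $\Sc$ of $O$ and a continuous map $y:O\to\R^n$.
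We require that $y$ agrees on each cell with a chart of tame type, and that the weights of this chart satisfy
\begin{equation}
\label{eqn: height}
r_i=s_i\ \mbox{ if } s_i\leq N,\qquad r_i\in\{1,N-1,N\}\ \mbox{ if } s_i>N.
\end{equation}
The poset and the weights may depend on the cell.

\begin{lem}
\label{lem: step}
If there is an atlas of height $N\geq3$, then there is an atlas of height $N-1$.
\end{lem}

\begin{proof}
Let $Z=\{i: s_i=1\mbox{ or }s_i\geq N-1\}$.
By \eqref{eqn: height}, in every cell $Z$ is the set of elements of weight $1$, $N-1$ or $N$.
Sort $Z$ in every cell.
This preserves tameness, since new cover relations join two elements of $Z$.
It preserves regularity by Lemma~\ref{lem: regular}, applied to $\sum_{i,j\in Z}|y_i-y_j|$.
So we may assume that $Z$ is a chain in the poset of each cell.

Fix a cell $C$ with poset $\QQ$.
By tameness, the cover relations of $\widehat\QQ$ that involve an element of weight $N$ lie within the chain $Z\cup\{\hat0,\hat1\}$.
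Hence every maximal set of consecutive elements of weight $N$ in this chain is a run, from some $p$ to some $q$ with $r_p,r_q\in\{1,N-1\}$.
From now on, a run means one of these.
Fold all of them with $t=1$ and $t'=N-1$.
Folding one run does not affect the others.
Every weight $N$ is replaced by $1$ or $N-2$, and every new cover relation joins elements with weights in $\{1,N-2,N-1\}$.
So the new charts are tame and satisfy \eqref{eqn: height} with $N-1$ in place of $N$.
We must show that the new subdivision is regular and that the new levels define a continuous map on $O$.

Let $x\in C$.
Call $j\in Z$ \emph{active} at $x$ if $j$ lies in a run from $p$ to $q$ and $y_p(x)<y_j(x)<y_q(x)$.
We claim that the set of active elements does not depend on the cell $C$ containing $x$.
Let $G$ be the face of $\Sc$ that has $x$ in its relative interior.
The cover relations of $\widehat\QQ$ whose inequalities are tight at $x$ form a graph on $\widehat\QQ$.
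The affine hull of $G$ is defined by the condition that the levels agree within each connected component of this graph.
Suppose that the component of $j$ contains neither $\hat0$ nor $\hat1$, and let $g$ be the greatest common divisor of its weights.
Then the values of $y_j$ at the lattice points of the affine hull of $G$ are precisely the multiples of $1/g$.
If the component contains $\hat0$ or $\hat1$, then $y_j$ is constantly $0$ or $1$ there.
Since all weights are at most $N$, the value $1/N$ is attained if and only if the component of $j$ consists of elements of weight $N$.
This happens if and only if $j$ is active.
The affine extension of $y_j|_G$ does not depend on $C$, and the claim follows.

If $j$ is active, then $y_p(x)$ and $y_q(x)$ do not depend on $C$ either.
Indeed, they are the nearest numbers below and above $y_j(x)$ in the set consisting of $0$, $1$ and the levels of the inactive elements of $Z$.

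Now define, on $C$,
\[
\psi:=\sum_j\Big(|Ny_j-h_1|+|Ny_j-h_{N-1}|-N(y_q-y_p)\Big),
\]
where $j$ ranges over the elements of weight $N$, and $p$, $q$ and $h_u$ refer to the run of $j$.
This function is convex on $C$, and its domains of linearity are the pieces produced by the folds.
The term of $j$ vanishes when $y_j=y_p$ or $y_j=y_q$, so only active elements contribute to $\psi(x)$.
Hence $\psi(x)$ does not depend on $C$, and $\psi$ is continuous on $O$.
By Lemma~\ref{lem: regular}, the new subdivision is regular.

Finally, consider the new level \eqref{eqn: level} of an element $j$ in a run.
Where $Ny_j=h_1$, the formulas for both adjacent intervals give $y_j'=y_q$.
Where $Ny_j=h_{N-1}$, both give $y_j'=y_p$.
So $y_j'$ is a continuous function of $(y_p,y_j,y_q)$, and this function is the same for all runs and all cells.
Moreover, $y_j'=y_j$ when $y_j=y_p$ or $y_j=y_q$.
Thus only the levels of active elements change, and their new values do not depend on $C$.
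Hence the new levels are continuous on $O$.
\end{proof}

\begin{thm}
\label{thm: tame}
Let $\PP$ be a poset on $[n]$.
Suppose that $|s_i-s_j|\leq1$ or $\min(s_i,s_j)=1$ for every cover relation $i\prec j$ of $\PP$.
Then $O(\PP,s)$ has a regular, flag and unimodular triangulation.
Consequently, its toric ideal has a quadratic Gr\"obner basis with a square-free initial ideal.
\end{thm}

\begin{proof}
The trivial subdivision, with $y_i=x_i/s_i$, is an atlas of height $\max(2,s_1,\ldots,s_n)$.
By Lemma~\ref{lem: step} there is an atlas of height $2$.
Sort $[n]$ in each of its cells and apply Lemma~\ref{lem: regular} to $\sum_{i,j}|y_i-y_j|$.
We obtain a split regular triangulation in which each simplex is unimodularly equivalent to $P_n^r$ for some $r\in\{1,2\}^n$.

For an $n$-dimensional lattice simplex $\Delta$, let $\kappa(\Delta)$ be the number of classes modulo $2\Z^n$ among its vertices.
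Choose a spanning tree on the vertices that contains a spanning tree of each class.
Then $n+1-\kappa(\Delta)$ of its edge vectors lie in $2\Z^n$, so the normalized volume satisfies
\begin{equation}
\label{eqn: volume}
\operatorname{Vol}(\Delta)\geq 2^{\,n+1-\kappa(\Delta)}.
\end{equation}
Equality holds for $P_n^r$ with $r\in\{1,2\}^n$, since there $\kappa=1+|\{i:r_i=1\}|$.

Suppose that some edge $uv$ of the triangulation has $u\equiv v$ modulo $2\Z^n$.
Let $b_u$ be the function that is affine on each simplex, equals $1$ at $u$, and vanishes at all other vertices, and define $b_v$ likewise.
Apply Lemma~\ref{lem: regular} to $|b_u-b_v|$.
This cuts each simplex containing $uv$ into two lattice simplices, by a hyperplane through the midpoint of $uv$.
The volume is halved and $\kappa$ grows by at most one, so equality in \eqref{eqn: volume} persists.
We repeat this until no such edge is left, at which point every simplex has $\kappa=n+1$ and is unimodular.
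The resulting triangulation is regular and split, and so it is flag by Lemma~\ref{lem: flag}.
\end{proof}

Theorem~\ref{thm: tame} applies to every $P_n^s$ with $|s_{i+1}-s_i|\leq1$ for all $i$, and to every $O(\PP,s)$ with $s\in\{1,2,3\}^n$.
It neither contains nor is contained in the triangulation results of \cite{CJP25}.
The rank function of a ranked poset increases by one along each cover relation, so we also obtain the following strengthening of \cite[Conjecture 5.4]{BL16}, which asks for a regular and unimodular triangulation.

\begin{cor}
\label{cor: ranked}
Let $\PP$ be a ranked poset with rank function $\rho$, and let $s=\rho+1$.
Then $O(\PP,s)$ has a regular, flag and unimodular triangulation.
\end{cor}

\subsection{Dimension three}
\label{subsec: three}
For $n=3$ we allow arbitrary weights, and we make the pieces fit by prescribing the triangulations of their common facets.

A \emph{right triangle} is a lattice triangle with a distinguished vertex, its \emph{corner}, at which the primitive edge vectors form a basis for the lattice of its plane.
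It is unimodularly equivalent to
\[
T(a,g):=\{(x,k)\in\R^2: 0\leq x\leq ak/g,\ k\leq g\},
\]
with corner $(0,g)$, for some $a\geq g\geq1$.
We define its \emph{standard triangulation} recursively.
If $a=g$, use the subdivision into $g^2$ unimodular triangles by lines parallel to the sides.
If $a>g$, cut along $x=k$.
One part is $T(g,g)$.
The other is a right triangle with corner $(g,g)$, whose sides at the corner have lattice lengths $a-g$ and $g$.
Give both parts their standard triangulations.
The result is split and unimodular, and it depends only on the triangle and its corner.

The facets $y_1=y_2$ and $y_2=y_3$ of $P_3^{(a,N,c)}$, where $y_i=x_i/s_i$, will be called its \emph{inner facets}.
They share the \emph{long edge} $y_1=y_2=y_3$.
Each inner facet is a right triangle whose corner is the vertex not on the long edge.
For instance, if $g=\gcd(N,c)$, then $x_1$ and $k=gy_2$ are lattice coordinates on the facet $y_2=y_3$, in which it is given by $0\leq x_1\leq ak/g$ and $k\leq g$.

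\begin{lem}
\label{lem: three}
For all positive integers $a,N,c$, the simplex $P_3^{(a,N,c)}$ has a split unimodular triangulation that is standard on both inner facets.
\end{lem}

\begin{proof}
We use induction on $a+N+c$.
Suppose first that $N>a$ and $N>c$, and fold the middle entry using Lemmas~\ref{lem: fold} and~\ref{lem: marks}.
This gives two or three simplices of the form $P_3^{(a,d,c)}$ with $d<N$.
They all have the same long edge, namely $y_1=y_3$.
By \eqref{eqn: level}, the inner facets of the piece with interval $[u,u']$ lie in the planes $Ny_2=h_u$ and $Ny_2=h_{u'}$.
Triangulate each piece by induction.
Consecutive pieces share an inner facet, with the same corner, so their triangulations agree on it.
If there are three pieces, the first and the last meet in the long edge, which both subdivide at all of its lattice points.
The inner facets of $P_3^{(a,N,c)}$ lie in the planes $Ny_2=h_0$ and $Ny_2=h_N$, so they have their standard triangulations.

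Otherwise $a\geq N$ or $c\geq N$.
The map $x\mapsto(c-x_3,N-x_2,a-x_1)$ carries $P_3^{(a,N,c)}$ to $P_3^{(c,N,a)}$ and interchanges the inner facets, so we may assume that $a\geq N$.
Let $B=P_2^{(N,c)}$, with coordinates $(x_2,x_3)$, and let
\[
R:=\{x\in\R^3: (x_2,x_3)\in B,\ 0\leq x_1\leq x_2\}.
\]
We regard the $x_1$-direction as vertical and identify $B$ with the top facet $x_1=x_2$ of $R$.
If $a=N$, then $R$ is the whole simplex and $B$ is the inner facet $y_1=y_2$.
In this case let $\B$ be the standard triangulation of $B$.
If $a>N$, then the plane $x_1=x_2$ cuts the simplex into $R$ and a second piece $R'$.
The coordinate $x_1-x_2$ identifies $R'$ with $P_3^{(a-N,N,c)}$, and the facet $y_1=y_2$ is an inner facet of $R'$.
In this case triangulate $R'$ by induction and let $\B$ be the restriction to $B$.
In both cases $\B$ is split and unimodular, and the facet $y_1=y_2$ has its standard triangulation.

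We extend $\B$ to $R$ by the chimney construction of \cite[Theorem 2.8]{HPPS21}, with a particular choice of order.
For a lattice point $b\in B$ and an integer $0\leq i<x_2(b)$, give the vertical segment over $b$ from height $i$ to height $i+1$ the \emph{key} $(i+\frac12)/x_2(b)$.
Order all these segments by their keys, breaking ties in a fixed way.
Cut $R$ by vertical planes into the prisms over the triangles of $\B$.
In each prism, start with the bottom triangle and raise its vertices one unit at a time, traversing the segments in the chosen order.
Each step sweeps out a unimodular tetrahedron, which is cut off from the rest of the prism by a plane.
The triangulation of the wall over an edge of $\B$ depends only on the order.
So we obtain a split unimodular triangulation of $R$, and it restricts to $\B$ on the top facet.

It remains to check the facet $y_2=y_3$, on which we use the coordinates $(x_1,k)$ introduced above.
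Put $m=N/g$.
Since $a\geq mg$, the standard triangulation of this facet begins with the $m$ triangles
\[
T_l=\{lk\leq x_1\leq(l+1)k,\ k\leq g\},\qquad 0\leq l<m,
\]
each subdivided by lines parallel to its sides.
Their union is the part of the facet that lies in $R$.
The rest, if any, is an inner facet of $R'$ with its standard triangulation, as required.
The vertical segments of $T_l$ in column $k$ have the keys
\[
\frac1m\left(l+\frac{i+1/2}{k}\right),\qquad 0\leq i<k.
\]
So the triangles $T_l$ are swept out one after another.
For $0\leq i<k$ we have
\[
\frac{i+1/2}{k+1}<\frac{i+1/2}{k}<\frac{i+3/2}{k+1},
\]
and hence the segments of $T_l$ in columns $k+1$ and $k$ are traversed alternately, beginning and ending with column $k+1$.
This produces the subdivision of $T_l$ by lines parallel to its sides.
\end{proof}

\begin{thm}
\label{thm: three}
For every poset $\PP$ on $[3]$ and every $s=(s_1,s_2,s_3)$, the polytope $O(\PP,s)$ has a flag and unimodular triangulation.
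In particular, this holds for every $P_3^s$.
\end{thm}

\begin{proof}
Sorting $[3]$ triangulates $O(\PP,s)$ into lecture hall simplices, all of which have the segment from $0$ to $s$ as their long edge.
A common facet of two of them is an inner facet of both, with the same corner.
Triangulate each simplex by Lemma~\ref{lem: three}.
These triangulations agree on common facets, and they subdivide common edges at all lattice points.
Together they form a split unimodular triangulation, which is flag by Lemma~\ref{lem: flag}.
\end{proof}

We do not claim that the triangulation in Theorem~\ref{thm: three} is regular.
For $n\geq4$ and general $s$, two pieces produced by a fold can share a facet and have different weights.
Their later folds then use different values of $t$ and $t'$, and nothing in our proof makes the resulting dissections of the common facet agree.
This agreement is what Theorem~\ref{thm: dissection} lacks in order to prove the conjecture of Hibi, Olsen and Tsuchiya in full.

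\end{document}
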